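\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\dbot}{\bot\!\!\!\bot}
\newcommand{\vvdash}{\vdash_{\!\mathrm{val}}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\bb}{{\bot\bot}}
\newcommand{\ru}[3]{\dfrac{#2}{#3}\,{\scriptstyle #1}}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\lam}{\lambda\_\,}
\newcommand{\case}{\mathrm{case}}
\newcommand{\unit}{\mathrm{unit}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\rH}{\mathrel{H}}
\newcommand{\rK}{\mathrel{\widehat{H}}}
\newcommand{\Sys}{\mathsf{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sci}{\texttt{8<}}
\newcommand{\steq}{\cong_{\mathrm{st}}}

\begin{document}

\title{An Optimal Equivalence for the\\ Semantical Value Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The semantical value restriction allows a dependent function to be applied to
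any term that is equivalent to a value, in a call-by-value language with
control operators. Its existing model relies on a non-computable instruction,
which also takes part in the definition of equivalence. We remove this
instruction and determine how coarse the equivalence can be. Ordinary
observational equivalence makes the type system inconsistent. We replace it
with a relation that observes whether a program returns twice to the same
continuation. This relation has a classical realizability model over the
unextended machine. It contains every sensible congruence that has such a
model, and adding any equation to it yields a proof of falsehood. Finally, we
show that ordinary observational equivalence becomes sound once the language
has boolean memory cells.
\end{abstract}

\section*{Introduction}

In a call-by-value language with control operators, a dependent function cannot
safely be applied to an arbitrary term. The usual remedy, inherited from ML
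polymorphism \cite{wright}, is to require the argument to be a syntactic value.
Lepigre \cite{lepigre} showed that it is enough for the argument to be
\emph{equivalent} to a value.
$$\frac{\Gamma, u\equiv v\vdash t:\Pi_{a:A}B\qquad \Gamma,u\equiv v\vdash u:A}
       {\Gamma,u\equiv v\vdash t\,u:B[a:=u]}$$
This \emph{semantical value restriction} is the basis of the language PML$_2$
\cite{pml2}. Its soundness rests on the central theorem of \cite{lepigre}: in a
suitable classical realizability model, every set of values $\Phi$ closed under
$(\equiv)$ satisfies
\begin{equation}\label{key}
\Phi^\bb\cap\Lambda_v=\Phi,
\end{equation}
where $\Lambda_v$ is the set of all values.

To obtain (\ref{key}), the machine is extended with an instruction
$\delta_{v,w}$ that returns $v$ if $v\not\equiv w$ and is stuck otherwise.
Reduction is then no longer computable, and it has to be defined together with
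$(\equiv)$, in infinitely many stages. The resulting relation is defined by
tests that no program can perform. As noted in \cite{lepigre}, it is not the
observational equivalence of the extended machine either. It is natural to ask
whether $\delta$ can be removed, and whether $(\equiv)$ can then be the
ordinary observational equivalence of programs. We answer yes to the first
question and no to the second, and we find the best possible substitute.

\subsection*{About control and observational equivalence}

Let $I=\lambda x\,x$. In the syntax of the $\lambda\mu$-calculus
\cite{parigot}, consider the term
$$t=\mu\alpha\,\lambda x\,(I\ast\alpha).$$
It saves its continuation and returns a function. If this function is ever
called, it restores the continuation and returns $I$ instead. The context has
no memory of its first attempt, so $t$ is observationally equivalent to $I$.

Now let $K$ be the type of the values $a$ such that $a\,\tru\equiv a\,\fls$.
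The function $\lambda x\,(I\ast\alpha)$ ignores its argument, so it has type
$K$, and hence so does $t$. Under the syntactic restriction this is harmless.
The relaxed rule, however, lets us apply the trivial proof of
$\Pi_{a:K}(a\,\tru\equiv a\,\fls)$ to $t$. We obtain
$t\,\tru\equiv t\,\fls$, and therefore $\tru\equiv\fls$.

What distinguishes $t$ from $I$ is that $t$ can return twice. We will see that
this is exactly the observation that has to be added.

\subsection*{Main results}

We call \emph{theory} a non-trivial congruence that contains reduction and is
sensible, in the sense that it identifies all the computations that fail to
converge (definition \ref{theory}). The type system of \cite{lepigre} makes
sense over any theory. We define a theory $(\simeq)$ using tests of the
following form: run a process until it returns a value to a continuation
$\gamma$, run this value against a given stack, and check that it returns to
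$\gamma$ again. These tests only use the ordinary machine.
\begin{enumerate}
\item Property (\ref{key}) holds for $(\simeq)$, without $\delta$ (theorem
  \ref{central}). The type system is adequate, safe and consistent, even if it
  is given an oracle for $(\simeq)$ (theorems \ref{adequacy} and \ref{safety}).
\item With observational equivalence the type system is inconsistent, so
  (\ref{key}) fails for every consistent pole. One equation between programs
  without control operators is enough to derive falsehood (theorem \ref{obs}).
\item The theory $(\simeq)$ is optimal. It contains every theory for which the
  system with an oracle is consistent, and hence every theory satisfying
  (\ref{key}) for a consistent pole (theorem \ref{greatest}). For any strictly
  larger theory, plain equational reasoning derives falsehood (theorem
  \ref{maximal}).
\item If the language has global boolean cells, then (\ref{key}) holds for its
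  ordinary observational equivalence, again without $\delta$. In this model the
  result of a closed typed program belongs to the interpretation of its type,
  for every type (theorem \ref{state}). The safety theorem of \cite{lepigre} is
  restricted to types without arrows.
\end{enumerate}

\subsection*{Related work}

The machine, the type system, the interpretation of formulas and the argument
for adequacy are due to Lepigre \cite{lepigre,thesis}. They build on Krivine's
classical realizability \cite{krivine}, whose call-by-value form was studied by
Munch-Maccagnoni \cite{munch}. To our knowledge, the construction with
$\delta$ is the only previous proof of (\ref{key}) for this system.

Herbelin showed that strong existentials and control operators are
incompatible \cite{herbelin}, and P\'edrot and Tabareau proved a general
incompatibility between substitution, dependent elimination and observable
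effects \cite{fire}. Our inconsistency results differ in that the typing rules
are fixed and known to be sound, and only the equivalence varies. Miquey
combines control and dependent types under a syntactic restriction, and
relates his calculi to Lepigre's model \cite{miquey19,miquey18}.

The power of using a continuation twice was studied by Thielecke \cite{twice},
who also separated control from state by means of observational equivalences
\cite{contrast}. St{\o}vring and Lassen characterized observational equivalence
in the presence of both control and references \cite{stovring}. We define
equivalences by closed instances of uses, after Mason and Talcott
\cite{mason}, and prove congruence by Howe's method \cite{howe}. Our pole is
defined by excluding chosen processes built on fresh stack variables, an idea
familiar from thread-oriented poles \cite{guillermo}. The cancellation
property that makes it work is a relative of Moggi's mono requirement
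\cite{moggi}. The optimality results are analogous to the classical fact that
$\mathcal{H}^*$ is the greatest consistent sensible $\lambda$-theory
\cite{barendregt}.

\section{Machine, Theories and Equivalences}

We use the language of \cite{lepigre} without $\delta$. It includes the test
$\unit_v$ for the empty record, introduced in section 3 of that paper. There are
$\lambda$-variables $x,y,z,f$, stack variables $\alpha,\beta,\gamma$ and term
variables $a,c$.

\begin{definition}
Values, terms, stacks and processes are given by the following grammars.
\begin{align*}
v,w &::= x \mid \lambda x\,t \mid C[v] \mid \{l_i=v_i\}_{i\in J}\\
t,u &::= a \mid v \mid t\,u \mid \mu\alpha\,t \mid p \mid v.l \mid
         \case_v[C_i[x_i]\to t_i]_{i\in J} \mid \unit_v\\
\pi,\rho &::= \alpha \mid v.\pi \mid [t]\pi
\qquad\qquad p,q ::= t\ast\pi
\end{align*}
An expression is \emph{ground} if its free variables are all stack variables,
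and \emph{closed} if it has no free variable. We write $\Lambda_v$, $\Lambda$
and $\Pi$ for the sets of ground values, terms and stacks. A substitution is
\emph{grounding} if it maps every variable to a ground expression of the
corresponding sort.
\end{definition}

We write $\lam t$ for an abstraction whose variable is not used, and we set
$$\tru=T[\{\}],\quad \fls=F[\{\}],\quad I=\lambda x\,x,\quad
\Omega=(\lambda x\,x\,x)(\lambda x\,x\,x),\quad O=\lam\Omega.$$

\subsection{Reduction}

\begin{definition}
The relation $(\succ)$ is given by the following rules, where $k\in J$.
\begin{gather*}
t\,u\ast\pi\succ u\ast[t]\pi\qquad
v\ast[t]\pi\succ t\ast v.\pi\qquad
\lambda x\,t\ast v.\pi\succ t[x:=v]\ast\pi\\
\mu\alpha\,t\ast\pi\succ t[\alpha:=\pi]\ast\pi\qquad
p\ast\pi\succ p\\
\{l_i=v_i\}_{i\in J}.l_k\ast\pi\succ v_k\ast\pi\qquad
\unit_{\{\}}\ast\pi\succ\{\}\ast\pi\\
\case_{C_k[v]}[C_i[x_i]\to t_i]_{i\in J}\ast\pi\succ t_k[x_k:=v]\ast\pi
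\end{gather*}
A process $v\ast\gamma$ is \emph{final}. We say that $p$ \emph{exits at}
$\gamma$ if $p\succ^* v\ast\gamma$ for some value $v$, and that $p$
\emph{converges} if it exits at some stack variable.
\end{definition}

\begin{lemma}\label{runs}
Reduction is deterministic and stable under substitution. If $p$ has no term
variable, then exactly one of the following holds.
\begin{enumerate}
\item The process $p$ converges, and so does every instance of $p$ obtained by
  substituting $\lambda$-variables, with the same exit.
\item It \emph{calls} a variable $x$: it reduces to some $x\ast v.\pi$.
\item It \emph{inspects} a variable $x$: it reduces to a process whose term is
  $x.l$, $\case_x[\dots]$ or $\unit_x$. Then no instance of $p$ in which $x$ is
  an abstraction converges.
\item It runs forever or blocks in another way. Then no instance of $p$
  converges.
\end{enumerate}
Only the first and last cases occur for ground processes.
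\end{lemma}
\begin{proof}
By inspection of the rules. A blocked process of the last kind applies or
inspects a value of the wrong form, and substitution does not change that form.
\qed
\end{proof}

\subsection{Theories}

Processes are terms, so a relation on terms also relates processes.

\begin{definition}\label{theory}
A \emph{theory} is an equivalence relation $(\equiv)$ on terms with the
following properties.
\begin{description}
\item[(T1)] If $t\equiv u$ then $t\sigma\equiv u\sigma$ for every substitution
  $\sigma$.
\item[(T2)] Replacing a subterm with an equivalent one, possibly under binders,
  gives an equivalent term (provided the result is well formed).
\item[(T3)] If $t\ast\alpha$ and $u\ast\alpha$ have a common reduct, with
  $\alpha$ fresh, then $t\equiv u$.
\item[(T4)] We have $\tru\not\equiv\fls$, and $p\equiv\Omega$ for every ground
  process $p$ that does not converge.
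\end{description}
\end{definition}

We will use the following consequences of (T3) without mention. A process is
equivalent to its reducts. The equations for call-by-value $\beta$-reduction,
projection and case analysis hold. We have
$\mu\alpha\,(t\ast\alpha)\equiv\mu\alpha\,t$, and $\mu\alpha\,t\equiv t$ if
$\alpha$ is not free in $t$. Finally, $\Omega\equiv\Omega\ast\alpha$.

\begin{lemma}\label{exits}
Let $p\equiv q$ be ground processes, in some theory. If $p$ exits at $\gamma$
then so does $q$.
\end{lemma}
\begin{proof}
Suppose that it does not. Substitute $[O]\gamma$ for all the other stack
variables, obtaining $p'\equiv q'$. Then $p'$ exits at $\gamma$ and $q'$ does
not converge, so $p'\equiv\Omega$. Substituting $[\lam\tru]\gamma$ or
$[\lam\fls]\gamma$ for $\gamma$ gives
$\tru\ast\gamma\equiv\Omega\equiv\fls\ast\gamma$. Binding $\gamma$ gives
$\tru\equiv\fls$, which contradicts (T4). \qed
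\end{proof}

\begin{lemma}\label{shape}
Two equivalent ground values are either two variants with the same constructor
and equivalent arguments, or two records with the same labels and equivalent
fields, or two abstractions $\lambda x\,t$ and $\lambda x\,u$. In the last case
$t[x:=v]\equiv u[x:=v]$ for every value $v$.
\end{lemma}
\begin{proof}
Run both values against the stacks $[\lambda x\,\case_x[C[y]\to y]]\alpha$,
$[\lambda x\,x.l]\alpha$ and $[\lambda x\,\unit_x]\alpha$. By lemma \ref{exits}
they converge on the same ones, so they have the same outer form. The
components are extracted using (T2) and (T3). \qed
\end{proof}

\subsection{Returning once and returning twice}

\begin{definition}
A \emph{test} is a pair $(\gamma,\rho)$ with $\rho\in\Pi$. A ground process $p$
\emph{passes} it if $p\succ^* v\ast\gamma$ for a value $v$ such that
$v\ast\rho$ exits at $\gamma$. We write
\begin{itemize}
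\item $t\cong u$ if $t\sigma\ast\pi$ converges exactly when $u\sigma\ast\pi$
  does, and
\item $t\simeq u$ if $t\sigma\ast\pi$ and $u\sigma\ast\pi$ pass the same tests,
\end{itemize}
in both cases for every grounding $\sigma$ and every $\pi\in\Pi$.
\end{definition}

The relation $(\cong)$ is ordinary \emph{observational equivalence}. Passing
$(\gamma,\gamma)$ means exiting at $\gamma$, so $(\simeq)$ is contained in
$(\cong)$.

\begin{theorem}\label{congruence}
The relations $(\simeq)$ and $(\cong)$ are theories.
\end{theorem}
\begin{proof}
Properties (T1), (T3) and (T4) follow from lemma \ref{runs}. We prove (T2) for
$(\simeq)$. The proof for $(\cong)$ is the same, with convergence in place of
tests.

Define two relations inductively. We have $e\rK e'$ if $e$ and $e'$ are the same
variable, or are built in the same way from components related by $H$. On
stacks, $H$ is $\widehat H$. On terms, $t\rH u$ if $t\rK t'\simeq u$ for some
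$t'$. Both relations are reflexive, $H$ contains $\widehat H$ and $(\simeq)$,
and $t\rH u\simeq u'$ implies $t\rH u'$. An induction using (T1) shows that
$e\rH e'$ implies $e\sigma\rH e'\sigma'$ when $\sigma$ and $\sigma'$ are
pointwise related by $H$. In particular, if $t\rH u$ are ground then the
intermediate term $t'$ can be chosen ground.

We claim that if $t\ast\pi\rK u\ast\pi'$ are ground and $p=t\ast\pi$ passes
$(\gamma,\rho)$, then so does $u\ast\pi'$. We prove this first for
$\rho=\gamma$ and then in general, each time by induction on the number of
steps that $p$ takes to exit. Write $t\rK t'\simeq u$ with $t'$ ground. It is
enough to show that $t'\ast\pi'$ passes the test.
\begin{itemize}
\item If $p$ is final then $\pi=\pi'=\gamma$ and $t'$ is a value. This settles
  the case $\rho=\gamma$. In general $t\ast\rho\rK t'\ast\rho$, so
  $t'\ast\rho$ exits at $\gamma$ by that case.
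\item If $p$ reduces by one of the first five rules, then $t'\ast\pi'$ reduces
  by the same rule and the reducts are related by $\widehat H$. The induction
  hypothesis applies.
\item Otherwise $t=D[v]$ and $t'=D'[v']$, where $D$ and $D'$ are projections,
  case analyses or unit tests, and $v\rK v''\simeq v'$ for a ground value
  $v''$. The process $D'[v'']\ast\pi'$ reduces by the same rule as $p$, with a
  related reduct, so it passes the test. For any value $w$, the process
  $w\ast[\lambda x\,D'[x]]\pi'$ reduces to $D'[w]\ast\pi'$. Since
  $v''\simeq v'$, the process $D'[v']\ast\pi'$ passes the test too.
\end{itemize}
If $u$ is obtained from $t$ by a replacement as in (T2), then $t\rH u$ and
$u\rH t$. The claim gives $t\simeq u$. \qed
\end{proof}

\subsection{Cancellation}

The following property will take over the role of $\delta$.

\begin{definition}
A theory is \emph{cancellative} if $w\ast\gamma\equiv v\ast\gamma$ implies
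$w\equiv v$, for all $v,w\in\Lambda_v$ and all $\gamma$ not free in $v$.
\end{definition}

The variable $\gamma$ may be free in $w$, and this is the whole difficulty. We
will show that such occurrences can never be reached.

\begin{definition}
A variable $\gamma$ is \emph{dead} in $w\in\Lambda_v$ if $w\sigma\ast\pi$ does
not exit at $\sigma(\gamma)$, whenever $\sigma$ is grounding, $\pi\in\Pi$, and
$\sigma(\gamma)$ is a stack variable occurring neither in $\pi$ nor in the
images of the other free variables of $w$. A theory \emph{ignores dead
continuations} if $w\equiv w[\gamma:=\kappa]$ whenever $\gamma$ is dead in $w$
and $\kappa\in\Pi$.
\end{definition}

\begin{lemma}\label{dead}
The theory $(\simeq)$ ignores dead continuations.
\end{lemma}
\begin{proof}
Let $\gamma$ be dead in $w$. Fix a grounding $\sigma$, a stack $\pi$ and a test
$(\beta,\rho)$. Take $\gamma_0$ fresh, and let $w_0$ be the instance of $w$
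under $\sigma$ modified to send $\gamma$ to $\gamma_0$. Both $w\sigma$ and
$w[\gamma:=\kappa]\sigma$ have the form $w_0[\gamma_0:=\kappa']$. We show that
the outcome of the test on $w_0[\gamma_0:=\kappa']\ast\pi$ does not depend on
$\kappa'$.

The process $w_0\ast\pi$ does not exit at $\gamma_0$. If it does not exit at
$\beta$ either, the test fails for every $\kappa'$. So assume
$w_0\ast\pi\succ^* w_1\ast\beta$. It is enough to show that $w_1\ast\rho$ does
not exit at $\gamma_0$, since then the second run is not affected by $\kappa'$
either.

Suppose that it does, and let $\rho'=\rho[\beta:=\beta']$ with $\beta'$ fresh.
Identifying $\beta'$ with $\beta$ maps the run of $w_1\ast\rho'$ step by step
onto that of $w_1\ast\rho$. Hence $w_1\ast\rho'$ exits at $\gamma_0$. But
$$(w_0\ast\pi)[\beta:=\rho']\;\succ^*\;(w_1\ast\rho')[\beta:=\rho'],$$
so the left-hand side exits at $\gamma_0$. This is impossible, as $\gamma$ is
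dead in $w$. \qed
\end{proof}

\begin{theorem}\label{cancel}
A theory that is contained in $(\simeq)$ and ignores dead continuations is
cancellative. In particular, $(\simeq)$ is cancellative.
\end{theorem}
\begin{proof}
Suppose $w\ast\gamma\equiv v\ast\gamma$ with $\gamma$ not free in $v$. Take
$\sigma$ and $\pi$ as in the definition of a dead variable, and let
$\gamma_0=\sigma(\gamma)$. By changing $\sigma$ on variables that are not free
in $w$, we may assume that $\gamma_0$ does not occur in $v\sigma$. Then
$v\sigma\ast\gamma_0$ fails the test $(\gamma_0,\pi)$, and hence so does
$w\sigma\ast\gamma_0$. This says that $w\sigma\ast\pi$ does not exit at
$\gamma_0$. So $\gamma$ is dead in $w$, and $w\equiv w'$ for
$w'=w[\gamma:=\beta]$ with $\beta\neq\gamma$. Therefore
$$v\equiv\mu\gamma\,(v\ast\gamma)\equiv\mu\gamma\,(w\ast\gamma)
\equiv\mu\gamma\,(w'\ast\gamma)\equiv w'\equiv w.$$
The last assertion follows from lemma \ref{dead}. \qed
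\end{proof}

\section{Types and Their Semantics}\label{semantics}

Throughout this section, $(\equiv)$ is a fixed theory.

\subsection{A separating pole}

\begin{definition}
A \emph{pole} is a set $\dbot$ of ground processes that is closed under
$(\equiv)$, and hence under backward reduction. For $\Phi\subseteq\Lambda_v$ we
set
\begin{align*}
\Phi^\bot&=\{\pi\in\Pi\mid\forall v\in\Phi,\ v\ast\pi\in\dbot\},\\
\Phi^\bb&=\{t\in\Lambda\mid\forall\pi\in\Phi^\bot,\ t\ast\pi\in\dbot\}.
\end{align*}
The pole is \emph{consistent} if for every closed term $t$ there is
$\pi\in\Pi$ with $t\ast\pi\notin\dbot$. It is \emph{separating} if it is
consistent and (\ref{key}) holds for every $\Phi\subseteq\Lambda_v$ closed under
$(\equiv)$.
\end{definition}

For any pole, $\Phi^\bb$ contains $\Phi$, is monotone in $\Phi$, and is closed
under $(\equiv)$. We can now prove (\ref{key}) on the unextended machine.

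\begin{theorem}\label{central}
Every cancellative theory, and in particular $(\simeq)$, has a separating pole.
Moreover, if $\Phi\subseteq\Lambda_v$ and $t\in\Phi^\bb$ is closed, then
$t\ast\gamma\equiv v\ast\gamma$ for some $v\in\Phi$ and some $\gamma$.
\end{theorem}
\begin{proof}
There are countably many ground terms. We can therefore choose pairwise
distinct stack variables $\gamma_t$, for $t\in\Lambda$, such that $\gamma_t$ is
not free in $t$. Let $\dbot$ be the set of converging ground processes $p$ such
that
$$\text{for every $t\in\Lambda$, if $p$ exits at $\gamma_t$ then }
p\not\equiv t\ast\gamma_t.$$
It is a pole by lemma \ref{exits}. If $t$ is closed, then $t\ast\gamma_t$ can
only exit at $\gamma_t$, so it is not in $\dbot$. Hence the pole is consistent.

Let $\Phi$ be closed under $(\equiv)$ and let $v\in\Lambda_v\setminus\Phi$.
Every $w\in\Phi$ satisfies $w\not\equiv v$. Cancellation gives
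$w\ast\gamma_v\not\equiv v\ast\gamma_v$, that is $w\ast\gamma_v\in\dbot$. Thus
$\gamma_v\in\Phi^\bot$. Since $v\ast\gamma_v\notin\dbot$, we have
$v\notin\Phi^\bb$. This proves (\ref{key}).

Finally, let $t\in\Phi^\bb$ be closed. As $t\ast\gamma_t\notin\dbot$, we have
$\gamma_t\notin\Phi^\bot$. So $v\ast\gamma_t\notin\dbot$ for some $v\in\Phi$,
which means that $v\ast\gamma_t\equiv t\ast\gamma_t$. \qed
\end{proof}

\begin{remark}
Non-computability has moved from the machine to the pole, and it cannot be
removed from there. Let $v=\lam\{\}$. For any separating pole, applying
(\ref{key}) to the complement of the class of $v$ gives a stack $\pi$ such that
$w\ast\pi\in\dbot$ exactly when $w\not\equiv v$. For a closed pure
$\lambda$-term $s$, the value $\lam(v\,s)$ is equivalent to $v$ exactly when $s$
terminates. Hence no separating pole is recursively enumerable.
\end{remark}

\subsection{Formulas and their interpretation}

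Formulas are those of \cite{lepigre}. The letter $\chi$ stands for a term
variable $a$ or a predicate variable $X$.
\begin{align*}
A,B::={}&X(t_1,\dots,t_n)\mid A\Rightarrow B\mid\forall\chi\,A\mid
\exists\chi\,A\mid\{l_i:A_i\}_{i\in J}\\
&\mid[C_i:A_i]_{i\in J}\mid t\in A\mid A\restriction t\equiv u
\end{align*}
We set $\bot=\forall X\,X$, $\top=\exists X\,X$ and
$\Pi_{a:A}B=\forall a\,(a\in A\Rightarrow B)$. As a formula, $t\equiv u$ stands
for $\top\restriction t\equiv u$.

Fix a pole. A \emph{valuation} $\sigma$ is a grounding substitution that also
maps each $n$-ary predicate variable to a function from
$(\Lambda/{\equiv})^n$ to subsets of $\Lambda_v$ closed under $(\equiv)$.

\begin{definition}
The set $\sem{A}_\sigma\subseteq\Lambda_v$ is defined as follows, where $d$
ranges over the possible images of $\chi$ under a valuation.
\begin{align*}
\sem{X(t_1,\dots,t_n)}_\sigma&=\sigma(X)(t_1\sigma,\dots,t_n\sigma)\\
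\sem{A\Rightarrow B}_\sigma&=\{\lambda x\,t\in\Lambda_v\mid
  \forall v\in\sem{A}_\sigma,\ t[x:=v]\in\sem{B}_\sigma^\bb\}\\
\sem{\forall\chi\,A}_\sigma&=\textstyle\bigcap_d\sem{A}_{\sigma[\chi:=d]}
\qquad
\sem{\exists\chi\,A}_\sigma=\bigcup_d\sem{A}_{\sigma[\chi:=d]}\\
\sem{\{l_i:A_i\}_{i\in J}}_\sigma&=\{\{l_i=v_i\}_{i\in J}\mid
  \forall i\in J,\ v_i\in\sem{A_i}_\sigma\}\\
\sem{[C_i:A_i]_{i\in J}}_\sigma&=\{C_i[v]\mid i\in J,\ v\in\sem{A_i}_\sigma\}\\
\sem{t\in A}_\sigma&=\{v\in\sem{A}_\sigma\mid t\sigma\equiv v\}\\
\sem{A\restriction t\equiv u}_\sigma&=\sem{A}_\sigma
  \text{ if } t\sigma\equiv u\sigma,\text{ and }\emptyset\text{ otherwise}
\end{align*}
\end{definition}

\begin{lemma}\label{closed}
The set $\sem{A}_\sigma$ is closed under $(\equiv)$. It does not change when
the images of $\lambda$-variables and term variables are replaced with
equivalent ones. The interpretation commutes with substitution.
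\end{lemma}
\begin{proof}
By induction on $A$. For the first assertion, arrows, records and variants use
lemma \ref{shape} and the closure of $\Phi^\bb$ under $(\equiv)$. The second
assertion uses (T2). \qed
\end{proof}

\subsection{Typing rules}

A context $\Gamma$ is a finite set of declarations $x:A$ and $\alpha:\neg A$,
equations $t\equiv u$ and inequations $t\not\equiv u$. Its equations and
inequations form the set $\E_\Gamma$. Figure \ref{rules} recalls the rules of
\cite{lepigre}, with the two kinds of quantifiers treated together. The symbol
$\sci$ marks unreachable code, and we take it to be the value $O$. The rule
$(\downarrow)$ is the one from which the semantical value restriction is
derived.

\begin{figure}[t]
\small
\begin{gather*}
\ru{\mathrm{ax}}{}{\Gamma,x:A\vvdash x:A}\qquad
\ru{\uparrow}{\Gamma\vvdash v:A}{\Gamma\vdash v:A}\qquad
\ru{\downarrow}{\Gamma\vdash v:A}{\Gamma\vvdash v:A}\\[4pt]
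\ru{\Rightarrow_i}{\Gamma,x:A\vdash t:B}
  {\Gamma\vvdash\lambda x\,t:A\Rightarrow B}\qquad
\ru{\Rightarrow_e}{\Gamma\vdash t:A\Rightarrow B\quad\Gamma\vdash u:A}
  {\Gamma\vdash t\,u:B}\\[4pt]
\ru{\mu}{\Gamma,\alpha:\neg A\vdash t:A}{\Gamma\vdash\mu\alpha\,t:A}\qquad
\ru{\ast}{\Gamma,\alpha:\neg A\vdash t:A}
  {\Gamma,\alpha:\neg A\vdash t\ast\alpha:B}\\[4pt]
\ru{\in_i}{\Gamma\vvdash v:A}{\Gamma\vvdash v:v\in A}\qquad
\ru{\in_e}{\Gamma,x:A,x\equiv u\vdash t:B}{\Gamma,x:u\in A\vdash t:B}\\[4pt]
\ru{\restriction_i}{\Gamma,u_1\equiv u_2\vdash t:A}
  {\Gamma,u_1\equiv u_2\vdash t:A\restriction u_1\equiv u_2}\qquad
\ru{\restriction_e}{\Gamma,x:A,u_1\equiv u_2\vdash t:B}
  {\Gamma,x:A\restriction u_1\equiv u_2\vdash t:B}\\[4pt]
\ru{\forall_i}{\Gamma\vvdash v:A}{\Gamma\vvdash v:\forall\chi\,A}\qquad
\ru{\forall_e}{\Gamma\vdash t:\forall\chi\,A}{\Gamma\vdash t:A[\chi:=\xi]}\\[4pt]
\ru{\exists_i}{\Gamma\vdash t:A[\chi:=\xi]}{\Gamma\vdash t:\exists\chi\,A}\qquad
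\ru{\exists_e}{\Gamma,x:A\vdash t:B}{\Gamma,x:\exists\chi\,A\vdash t:B}\\[4pt]
\ru{\times_i}{(\Gamma\vvdash v_i:A_i)_i}
  {\Gamma\vvdash\{l_i=v_i\}_i:\{l_i:A_i\}_i}\qquad
\ru{\times_e}{\Gamma\vvdash v:\{l_i:A_i\}_i}{\Gamma\vdash v.l_k:A_k}\qquad
\ru{+_i}{\Gamma\vvdash v:A_k}{\Gamma\vvdash C_k[v]:[C_i:A_i]_i}\\[4pt]
\ru{+_e}{\Gamma\vvdash v:[C_i:A_i]_i\quad
  (\Gamma,x:A_i,C_i[x]\equiv v\vdash t_i:B)_i}
  {\Gamma\vdash\case_v[C_i[x]\to t_i]_i:B}\\[4pt]
\ru{\equiv_l}{\Gamma,u_1\equiv u_2\vdash t[\zeta:=u_1]:A}
  {\Gamma,u_1\equiv u_2\vdash t[\zeta:=u_2]:A}\qquad
\ru{\equiv_r}{\Gamma,u_1\equiv u_2\vdash t:A[\zeta:=u_1]}
  {\Gamma,u_1\equiv u_2\vdash t:A[\zeta:=u_2]}\\[4pt]
\ru{\mathrm{dis}}{\Gamma,e\vdash t:A\quad\E_\Gamma\vdash e}{\Gamma\vdash t:A}
\qquad
\ru{\sci}{\E_\Gamma\vdash\bot}{\Gamma\vvdash\sci:\bot}
\end{gather*}
\caption{Typing rules. The variable bound in $(\Rightarrow_i)$, $(\mu)$,
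$(\forall_i)$, $(\exists_e)$ or $(+_e)$ is not free in the conclusion. Here
$\xi$ is a term or a predicate, $e$ is an equation or an inequation, and
$\zeta$ is a term variable or a $\lambda$-variable. In the latter case $u_1$
and $u_2$ are values.}\label{rules}
\end{figure}

The rules depend on a judgement $\E\vdash\bot$, and $\E\vdash e$ means
$\E,e'\vdash\bot$ where $e'$ is the negation of $e$. We consider two versions
of this judgement.

\begin{definition}
In the \emph{equational system} $\Sys(\equiv)$, consider the least equivalence
relation on terms that contains $(\equiv)$ and the equations of $\E$, and that
relates $t[\zeta:=u_1]$ to $t[\zeta:=u_2]$ whenever it relates $u_1$ to $u_2$.
We have $\E\vdash\bot$ if it relates $\tru$ to $\fls$, or the two sides of an
inequation of $\E$.

In the \emph{complete system} $\Sys^*(\equiv)$, we have $\E\vdash\bot$ if no
grounding substitution makes all the members of $\E$ true in $(\equiv)$.

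A system is \emph{consistent} if $\vdash t:\bot$ holds for no closed term $t$.
\end{definition}

The complete system contains the equational one. It also contains the system
of \cite{lepigre} with the partial decision procedure described there, since
the axioms of that procedure hold in every theory by (T2), (T3) and lemma
\ref{shape}.

\subsection{Adequacy and safety}

A valuation $\sigma$ \emph{realizes} $\Gamma$ if it makes $\E_\Gamma$ true, if
$\sigma(x)\in\sem{A}_\sigma$ for each $x:A$ in $\Gamma$, and if
$\sigma(\alpha)\in\sem{A}_\sigma^\bot$ for each $\alpha:\neg A$ in $\Gamma$.

\begin{theorem}\label{adequacy}
Suppose that the pole is separating and that $\sigma$ realizes $\Gamma$. In
$\Sys^*(\equiv)$, if $\Gamma\vvdash v:A$ then $v\sigma\in\sem{A}_\sigma$, and if
$\Gamma\vdash t:A$ then $t\sigma\in\sem{A}_\sigma^\bb$. Consequently
$\Sys^*(\equiv)$ is consistent.
\end{theorem}
\begin{proof}
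We follow \cite{lepigre} and reason by induction on the derivation.

The rules (ax), $(\in_i)$, $(\restriction_i)$, $(\times_i)$ and $(+_i)$ hold by
definition. So do $(\Rightarrow_i)$ and $(\forall_i)$, using the induction
hypothesis for $\sigma[x:=v]$ and $\sigma[\chi:=d]$. The rule $(\uparrow)$ is
the inclusion $\Phi\subseteq\Phi^\bb$. The rule $(\downarrow)$ follows from
(\ref{key}) and lemma \ref{closed}. The rules $(\forall_e)$ and $(\exists_i)$
follow from the monotonicity of $\Phi^\bb$. For $(\in_e)$, $(\restriction_e)$
and (dis), the valuation $\sigma$ realizes the context of the premise. For
$(\exists_e)$, some $\sigma[\chi:=d]$ does. The rule $(\sci)$ is vacuous. The
rule $(\equiv_l)$ holds by (T2) and the closure of $\Phi^\bb$, and
$(\equiv_r)$ holds by lemma \ref{closed}.

For the remaining rules, take a stack $\pi$ orthogonal to the type of the
conclusion and use closure under backward reduction. For $(\Rightarrow_e)$,
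every $v\in\sem{A}_\sigma$ satisfies $v.\pi\in\sem{A\Rightarrow B}_\sigma^\bot$.
Hence $[t\sigma]\pi\in\sem{A}_\sigma^\bot$ and
$u\sigma\ast[t\sigma]\pi\in\dbot$. For $(\mu)$, apply the induction hypothesis
to $\sigma[\alpha:=\pi]$. For $(\ast)$, the process reduces to
$t\sigma\ast\sigma(\alpha)\in\dbot$. For $(\times_e)$, it reduces to
$w\ast\pi$ with $w\in\sem{A_k}_\sigma$. For $(+_e)$, we have $v\sigma=C_k[w]$
with $w\in\sem{A_k}_\sigma$, and $\sigma[x:=w]$ realizes the context of the
$k$-th branch.

Finally $\sem{\bot}_\sigma^\bot=\emptyset^\bot=\Pi$. As the pole is consistent,
$\sem{\bot}_\sigma^\bb$ contains no closed term. \qed
\end{proof}

\begin{theorem}\label{safety}
Let $(\equiv)$ be cancellative, and take the pole of theorem \ref{central}. If
$t$ and $A$ are closed and $\vdash t:A$ in $\Sys^*(\equiv)$, then there are
$\gamma$, $w$ and $v\in\sem{A}$ such that
$t\ast\gamma\succ^* w\ast\gamma\equiv v\ast\gamma$. If $\gamma$ is absent from
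$v$ or from $w$, then $w\in\sem{A}$.
\end{theorem}
\begin{proof}
Theorems \ref{adequacy} and \ref{central} give
$t\ast\gamma\equiv v\ast\gamma$ with $v\in\sem{A}$. By lemma \ref{exits},
$t\ast\gamma$ exits at $\gamma$. The last assertion follows by cancellation and
lemma \ref{closed}. \qed
\end{proof}

The last condition always holds if $A$ is built from records and variants, or
if the result $w$ contains no abstraction. The model of section \ref{memory}
will not need it.

\section{The Limits of Program Equivalence}

We now show that the equivalence cannot be made coarser. The proofs construct
derivations of $\bot$, so they do not depend on a notion of model.

Both systems admit weakening. By $(\uparrow)$ and $(\downarrow)$, the two typing
judgements agree on values. We also use the following derived rules.
\begin{itemize}
\item \emph{Conversion.} If $\Gamma\vdash t:A$ and $\E_\Gamma\vdash t\equiv u$,
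  then $\Gamma\vdash u:A$. This follows from $(\equiv_l)$ and (dis).
\item \emph{Ex falso.} If $\E_\Gamma\vdash\bot$ then $\Gamma\vdash t:A$ for all
  $t$ and $A$. Indeed, $\sci$ has type $A$ by $(\forall_e)$, and
  $\E_\Gamma\vdash\sci\equiv t$.
\item \emph{Abstractions have type $\top$.} By $(\restriction_e)$ and ex falso,
  every abstraction has type $(\tru\equiv\fls)\Rightarrow\bot$, and
  $(\exists_i)$ applies. Likewise $\{\}$ has type $\top$.
\end{itemize}

\subsection{Observational equivalence is unsound}

\begin{theorem}\label{obs}
The terms $\lambda f\,((\lam(f\,\{\}))\,(f\,\{\}))$ and
$\lambda f\,(f\,\{\})$ are observationally equivalent. If a theory $(\equiv)$
identifies them, then $\Sys(\equiv)$ is inconsistent. In particular, $(\cong)$
has no separating pole.
\end{theorem}
\begin{proof}
For the first assertion it is enough, by (T1) and (T2), to show
$(\lam a)\,a\cong a$. Take $s\in\Lambda$, $\pi\in\Pi$ and a fresh $\alpha$. We
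have $(\lam s)\,s\ast\pi\succ s\ast[\lam s]\pi$. If $s\ast\alpha$ exits at
$\alpha$, this process reduces to $s\ast\pi$. Otherwise, the convergence of
$s\ast\rho$ does not depend on $\rho$.

Now suppose that $(\equiv)$ identifies the two terms. Applying them to $\lam s$
gives $(\lam s)\,s\equiv s$ for every $s\in\Lambda$. Let
$$h_\rho=\lambda y\,\mu\gamma\,((\lam(y\ast\gamma))\ast\rho),\qquad
s=\mu\beta\,(h_\beta\ast\alpha),\qquad\pi=\{\}.\alpha,$$
so that $s\ast\rho\succ^* h_\rho\ast\alpha$ for all $\rho\in\Pi$. Reducing under
the binders gives $h_\pi\equiv I$, and hence $s\ast\pi\equiv I\ast\alpha$. For
$\rho=[\lam s]\pi$ it gives
$h_\rho\equiv\lambda y\,\mu\gamma\,(s\ast\pi)\equiv k$, where
$k=\lam(I\ast\alpha)$. Thus
$$k\ast\alpha\;\equiv\;(\lam s)\,s\ast\pi\;\equiv\;s\ast\pi\;\equiv\;I\ast\alpha,$$
and so $\mu\alpha\,k\equiv I$. This is the equation of the introduction.

Let $K=\exists a\,((a\in\top)\restriction a\,\tru\equiv a\,\fls)$. Since $k$ has
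type $k\in\top$ and $k\,\tru\equiv k\,\fls$, we have
$\alpha:\neg K\vdash k:K$. By $(\mu)$ and conversion, $\vdash I:K$. By
$(\downarrow)$ and $(\in_i)$, $\vdash I:I\in K$. On the other hand, the
elimination rules turn a hypothesis $x:I\in K$ into the equations $x\equiv I$,
$x\equiv a$ and $a\,\tru\equiv a\,\fls$, which yield $\tru\equiv\fls$. Ex falso
gives $\vdash I:(I\in K)\Rightarrow\bot$, and hence $\vdash I\,I:\bot$. The last
assertion follows from theorem \ref{adequacy}. \qed
\end{proof}

\begin{remark}
The rule $(\downarrow)$ is responsible. The converging processes form a
consistent pole for $(\cong)$, and no other case of theorem \ref{adequacy} uses
(\ref{key}). Without $(\downarrow)$, the system $\Sys^*(\cong)$ is therefore
consistent.
\end{remark}

\subsection{From a failed test to a contradiction}

We write $\pair{v}{w}$ for the record $\{l_1=v;\,l_2=w\}$. The first lemma turns
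any equation outside $(\simeq)$ into one that identifies a second return with
divergence.

\begin{lemma}\label{extract}
Let $(\equiv)$ be a theory that is not contained in $(\simeq)$, and let $b$ be
a closed value. There is a value $V$, with at most $\alpha$ free, such that
$$\mu\alpha\,\pair{\lam(\pair{V}{b}\ast\alpha)}{b}\;\equiv\;\pair{O}{b}.$$
\end{lemma}
\begin{proof}
There are ground processes $p\equiv q$ and a test $(\alpha,\rho)$ that $p$
passes and $q$ fails. By lemma \ref{exits} we have $p\succ^* v\ast\alpha$ and
$q\succ^* w\ast\alpha$, so $v\ast\alpha\equiv w\ast\alpha$. Let
$\rho'=\rho[\alpha:=\alpha']$ with $\alpha'$ fresh. Then $v\ast\rho'$ exits at
$\alpha$ or at $\alpha'$, and $w\ast\rho'$ exits at neither.

Define a substitution $\theta$ as follows. It sends $\alpha'$ to $\alpha$, and
every stack variable other than $\alpha$ and $\alpha'$ to $[O]\alpha$. This
determines $\rho_0=\rho'\theta$, and we set
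$$\theta(\alpha)=[\lambda z\,\lam(z\ast\rho_0)]\alpha.$$
Applying $\theta$ to $v\ast\alpha\equiv w\ast\alpha$ and reducing gives
$$\lam(v\theta\ast\rho_0)\ast\alpha\;\equiv\;\lam(w\theta\ast\rho_0)\ast\alpha.$$
The process $v\theta\ast\rho_0=(v\ast\rho')\theta$ reduces to some
$V_0\ast\alpha$, with at most $\alpha$ free. The process
$w\theta\ast\rho_0=(w\ast\rho')\theta$ does not converge, so it is equivalent
to $\Omega$. Hence $\lam(V_0\ast\alpha)\ast\alpha\equiv O\ast\alpha$. It remains
to substitute $[\lambda z\,\pair{z}{b}]\alpha$ for $\alpha$, to reduce, and to
bind $\alpha$. \qed
\end{proof}

The second lemma derives falsehood from an equation of this form. It holds in
both systems.

\begin{lemma}\label{trap}
Let $\{b,b'\}=\{I,O\}$, and let $r$ be a term with at most $\alpha$ free. Set
$$Z=\pair{O}{b},\qquad G=\pair{O}{b'},\qquad W=\pair{\lam r}{b}.$$
If $\mu\alpha\,W\equiv Z$ and if the judgement
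$r\equiv\Omega\vdash r\equiv G\ast\alpha$ holds, then the system is
inconsistent.
\end{lemma}
\begin{proof}
Consider the formulas
$$R(c)=\{l_1:(c\equiv Z)\Rightarrow\bot;\ l_2:\top\},\qquad
A=\exists c\,(c\in R(c)).$$
A value $v$ of type $R(v)$ has type $A$, by $(\in_i)$ and $(\exists_i)$.

We first show $\vdash G:A$. The hypothesis $G\equiv Z$ yields $I\equiv O$ by
projection, and hence
$\tru\equiv O\,\tru\equiv\Omega\equiv O\,\fls\equiv\fls$. By ex falso, $O$ has
type $(G\equiv Z)\Rightarrow\bot$. So $G$ has type $R(G)$.

Next we work in the context $\alpha:\neg A$, in which $G\ast\alpha$ has type
$\bot$. The hypothesis $W\equiv Z$ yields $r\equiv\Omega$, by projecting on
$l_1$ and applying to $\{\}$. It therefore yields $r\equiv G\ast\alpha$, and
$r:\bot$ by conversion. So $\lam r$ has type $(W\equiv Z)\Rightarrow\bot$, and
$W$ has type $R(W)$, hence type $A$. By $(\mu)$ and conversion we get
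$\vdash Z:A$. By $(\downarrow)$ and $(\in_i)$ we get $\vdash Z:Z\in A$.

Finally, the elimination rules turn a hypothesis $z:Z\in A$ into $z:R(c)$,
$z\equiv Z$ and $z\equiv c$. In this context $\{\}$ has type $c\equiv Z$, so
$z.l_1\,\{\}$ has type $\bot$. Therefore
$\vdash(\lambda z\,(z.l_1\,\{\}))\,Z:\bot$. \qed
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{greatest}
The relation $(\simeq)$ is the greatest theory whose complete system is
consistent. It is also the greatest theory that has a separating pole.
\end{theorem}
\begin{proof}
By theorems \ref{central} and \ref{adequacy}, it is enough to show that
$\Sys^*(\equiv)$ is inconsistent when $(\equiv)$ is not contained in
$(\simeq)$. Take $b=I$ and $b'=O$, let $V$ be given by lemma \ref{extract}, and
set $r=\pair{V}{I}\ast\alpha$. To apply lemma \ref{trap}, we must show that
$r\sigma\equiv\Omega$ implies $r\sigma\equiv\pair{O}{O}\ast\pi$, for every
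grounding $\sigma$ and for $\pi=\sigma(\alpha)$.

Suppose that $\pair{O}{O}\ast\pi$ converges. Then $\pair{x}{y}\ast\pi$ neither
calls nor inspects $x$ or $y$, and so it converges by lemma \ref{runs}. Its
instance $r\sigma$ then converges too, and $r\sigma\not\equiv\Omega$ by lemma
\ref{exits}. So if $r\sigma\equiv\Omega$, then $\pair{O}{O}\ast\pi$ does not
converge, and it is equivalent to $\Omega$ by (T4). \qed
\end{proof}

Above $(\simeq)$, no oracle is needed to reach a contradiction.

\begin{theorem}\label{maximal}
If a theory $(\equiv)$ strictly contains $(\simeq)$, then the equational system
$\Sys(\equiv)$ is inconsistent.
\end{theorem}
\begin{proof}
Take $b=O$ and $b'=I$, so that $Z=\pair{O}{O}$ and $G=\pair{O}{I}$. Let $V$ be
given by lemma \ref{extract}, and set
$$G_1=\pair{V}{O},\qquad G_2=G,\qquad
s_i=\mu\alpha\,\pair{\lam(G_i\ast\alpha)}{O}\quad(i=1,2).$$
We have $s_1\equiv Z$, and we will show $s_1\simeq s_2$. Then $s_2\equiv Z$, and
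lemma \ref{trap} applies with $r=G\ast\alpha$.

Fix $\pi\in\Pi$ and a test $(\beta,\rho)$, and let $P=\pair{x}{y}\ast\pi$. The
process $s_i\ast\pi$ reduces to $P[x:=k_i,\,y:=O]$, where $k_i=\lam P_i$ and
$P_i=(G_i\ast\alpha)[\alpha:=\pi]$. Note that $P_i$ is itself obtained from $P$
by substituting values for $x$ and $y$. We apply lemma \ref{runs} to $P$.

Suppose first that $P$ does not converge. Then neither does $Z\ast\pi$, and so
neither does $s_1\ast\pi$, by lemma \ref{exits}. The process $s_2\ast\pi$ could
only converge if $P$ calls $x$. In that case it reduces to
$P_2=P[x:=O,\,y:=I]$, which calls $O$ and runs forever. So both processes fail
the test. They also both fail if $P$ exits at a variable other than $\beta$.

Suppose now that $P\succ^* v\ast\beta$. Then $P_1$ and $P_2$ exit at $\beta$.
The second run of the test on $s_i\ast\pi$ starts from
$(v\ast\rho)[x:=k_i,\,y:=O]$. If $v\ast\rho$ converges, the two outcomes are the
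same. If it calls $x$, the run continues with $P_i$, and both processes pass.
In all the other cases both fail. \qed
\end{proof}

For theories that can discard unreachable continuations, we obtain a complete
classification.

\begin{corollary}
For a theory $(\equiv)$ that ignores dead continuations, the following are
equivalent: (i) it is cancellative; (ii) it has a separating pole; (iii) the
system $\Sys^*(\equiv)$ is consistent; (iv) it is contained in $(\simeq)$.
\end{corollary}
\begin{proof}
The implications from (i) to (ii), (iii), (iv) and back to (i) are theorems
\ref{central}, \ref{adequacy}, \ref{greatest} and \ref{cancel}. \qed
\end{proof}

\begin{remark}
These results concern the language without $\delta$. Lemma \ref{runs} fails in
the presence of $\delta$, which can react to a function without calling it.
Theorem \ref{greatest} therefore does not apply to the relation of
\cite{lepigre}, and we claim no inclusion between that relation and $(\simeq)$.
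\end{remark}

\section{Adding Memory}\label{memory}

The example of the introduction relies on a context that cannot remember
anything. We now show that boolean memory is enough to make ordinary
observational equivalence sound.

We add terms $\mathrm{get}_n$ and $\mathrm{set}_n^b$, for $n\in\mathbb{N}$ and
$b\in\{\tru,\fls\}$. They have types $[T:\{\}\mid F:\{\}]$ and $\{\}$
respectively. A \emph{store} is a map $S$ from $\mathbb{N}$ to $\{\tru,\fls\}$
that takes the value $\tru$ finitely often. The machine acts on pairs $(p,S)$.
The previous rules leave the store unchanged, and
$$(\mathrm{get}_n\ast\pi,S)\succ(S(n)\ast\pi,S),\qquad
(\mathrm{set}_n^b\ast\pi,S)\succ(\{\}\ast\pi,S[n:=b]).$$
Sequencing and conditionals are encoded as usual.

\begin{definition}
We write $t\steq u$ if $(t\sigma\ast\pi,S)$ converges exactly when
$(u\sigma\ast\pi,S)$ does, for every grounding $\sigma$, every $\pi\in\Pi$ and
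every store $S$.
\end{definition}

This is the observational equivalence of the extended language. It satisfies
(T1) and (T3), and it distinguishes $\tru$ from $\fls$. It satisfies (T2) by the
proof of theorem \ref{congruence}, with the same store carried along on both
sides: the new terms have no components, so they behave like the first five
rules. Lemma \ref{shape} holds with the same proof. These are the only
properties of the equivalence used in lemma \ref{closed} and theorem
\ref{adequacy}.

With memory, cancellation holds without any condition on free variables.

\begin{lemma}\label{rigid}
Let $p\steq q$ be ground processes. If $(p,S)\succ^*(v\ast\gamma,S_1)$, then
$(q,S)\succ^*(w\ast\gamma,S_2)$ for some $S_2$ and some $w\steq v$.
\end{lemma}
\begin{proof}
Substituting $[O]\gamma$ for the other stack variables shows that $(q,S)$ exits
at $\gamma$, with some value $w$. Fix $\sigma$, $\pi$ and a store $S_0$. We must
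show that $(v\sigma\ast\pi,S_0)$ and $(w\sigma\ast\pi,S_0)$ converge together.

Let $N$ be the set of free stack variables of $p$ and $q$, and restrict
$\sigma$ to $N$. Convergence is invariant under renaming, so we may assume that
no variable of $N$ occurs in $\pi$ or in the images of $\sigma$. Let $M$ be the
finite set of cells mentioned in $p$, $q$, $\pi$ and these images. Choose
$n\notin M$ with $S(n)=\fls$. Let $\mathrm{init}$ be a term that writes $\tru$
in the cell $n$, and $S_0(m)$ in each cell $m\in M$. For $\alpha\in N$, and with
$\beta\notin N$, set
$$\theta(\alpha)=[\lambda x\ \mathrm{if}\ \mathrm{get}_n\ \mathrm{then}\
x\ast\sigma(\alpha)\ \mathrm{else}\ (\mathrm{init};\,x\ast\pi)]\beta.$$
Then $(p\theta,S)\succ^*(v\theta\ast\pi,S')$, where $S'$ agrees with $S_0$ on
$M$ and $S'(n)=\tru$. From this point on, the cell $n$ keeps its value, so every
process $v'\ast\theta(\alpha)$ reduces to $v'\ast\sigma(\alpha)$ without
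changing the store.

Consider the run of $(v\ast\pi,S_0)$ in which each process $v'\ast\alpha$ with
$\alpha\in N$ jumps to $v'\ast\sigma(\alpha)$ instead of being final. Two jumps
are never consecutive. Applying $\sigma$ to this run gives the run of
$(v\sigma\ast\pi,S_0)$. Applying $\theta$ gives that of $(v\theta\ast\pi,S')$, up
to finitely many steps at each jump and up to cells outside $M$. Hence
$(p\theta,S)$ converges exactly when $(v\sigma\ast\pi,S_0)$ does. The same holds
for $q$ and $w$, and we conclude because $p\theta\steq q\theta$. \qed
\end{proof}

\begin{theorem}\label{state}
The relation $(\steq)$ has a separating pole, for which $\Sys^*(\steq)$ is
adequate. This system is therefore consistent. Moreover, if $t$ and $A$ are
closed and $\vdash t:A$, then for every store $S$ there are $\gamma$, $S'$ and
$w\in\sem{A}$ such that $(t\ast\gamma,S)\succ^*(w\ast\gamma,S')$.
\end{theorem}
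\begin{proof}
Choose pairwise distinct stack variables $\gamma_{t,S}$, indexed by ground
terms and stores, with $\gamma_{t,S}$ not free in $t$. If
$\gamma=\gamma_{t,S}$ and $(t\ast\gamma,S)\succ^*(v\ast\gamma,S')$, we say that
the values equivalent to $v$ are \emph{forbidden} at $\gamma$. No other value is
forbidden anywhere. Let $\dbot$ be the set of ground processes that, from every
store, reach a final process $w\ast\gamma$ with $w$ not forbidden at $\gamma$.
It is closed under $(\steq)$ by lemma \ref{rigid}.

If $t$ is closed then $t\ast\gamma_{t,S}\notin\dbot$, so the pole is consistent.
If $v\in\Lambda_v$, then $w\ast\gamma_{v,S}\in\dbot$ exactly when $w$ is not
equivalent to $v$. This gives (\ref{key}), as in theorem \ref{central}.

The proof of theorem \ref{adequacy} now applies, with two more cases. If
$\tru\ast\pi$ and $\fls\ast\pi$ are in $\dbot$, then so is
$\mathrm{get}_n\ast\pi$. If $\{\}\ast\pi$ is in $\dbot$, then so is
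$\mathrm{set}_n^b\ast\pi$. Both facts hold because the definition of $\dbot$
quantifies over all stores.

Finally, let $\vdash t:A$ and $\gamma=\gamma_{t,S}$. We have
$t\in\sem{A}^\bb$ and $t\ast\gamma\notin\dbot$, so $\gamma\notin\sem{A}^\bot$.
Hence some $v\in\sem{A}$ is forbidden at $\gamma$. By definition this means that
$(t\ast\gamma,S)\succ^*(w\ast\gamma,S')$ with $w\steq v$. Lemma \ref{closed}
gives $w\in\sem{A}$. \qed
\end{proof}

The system of \cite{lepigre}, with its partial decision procedure, is contained
in $\Sys^*(\steq)$. Theorem \ref{state} thus gives safety at all types for that
system as well.

\section{Further Work}

Our results give a criterion for extending a decision procedure for
equivalence. Any equation valid for $(\simeq)$ may be added as an axiom. An
equation that is only known to be observationally valid may not, even if it
mentions no control operator.

Two questions are left open. First, theorem \ref{greatest} concerns sensible
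congruences and the complete system. We have not classified the congruences
that distinguish between non-converging processes, nor the theories
incomparable with $(\simeq)$ whose equational system is consistent. Second,
section \ref{memory} only treats global boolean cells. Dynamic allocation and
higher-order references would call for a pole indexed by store typings, and
the latter would also have to be restricted to preserve termination.

\end{document}
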